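\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\BH{\mathbb H}
\def\calT{\mathcal T}
\def\PD{\Delta}

\begin{document}

\title[Colorings and non-peripheral decompositions]{Colorings and non-peripheral ideal decompositions of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10. Secondary 57K32, 05C10.}
\keywords{alternating knots, ideal triangulations, Dehn presentation, Fox colorings, maximum principle, Volume Conjecture.}

\begin{abstract}
Garoufalidis, Moffatt and Thurston proved that the ideal decompositions attached to a prime, reduced, alternating diagram of a hyperbolic knot are non-peripheral. The known proofs use small cancellation theory or non-positively curved cube complexes. We give a short proof that uses neither. A maximum principle on a triangulated $2$-sphere produces a coloring of the diagram by an abelian group of odd order. In the resulting action of the knot group, none of the loops in question commutes with the meridian.
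\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec.intro}

\subsection{Motivation: the Volume Conjecture}

The Volume Conjecture \cite{Ka,MM} predicts that the Kashaev invariants of a hyperbolic knot grow exponentially, at a rate determined by its volume. In the approach of D.~Thurston \cite{Th} and Yokota \cite{Yo}, a diagram of the knot supplies both a state sum and an ideal triangulation, and the saddle point equations of the first are the gluing equations of the second. For this to be useful, the gluing equations must have a solution that describes the hyperbolic structure. They do if no edge of the triangulation can be homotoped into the cusp. Garoufalidis, Moffatt and Thurston \cite{GMT} verified this condition for alternating diagrams. Our aim is an elementary proof of their theorem.

\subsection{Non-peripheral ideal triangulations of alternating knots}
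\label{sub.nonper}

Let $\PD$ be a diagram of a knot $K$, with at least one crossing. Its \emph{edges} are the segments between consecutive crossings. It is \emph{reduced} if four distinct regions meet at each crossing, and \emph{prime} if no simple closed curve that crosses it exactly twice has crossings on both sides. If $\PD$ is alternating, each edge $e$ passes over at one end $c^+(e)$ and under at the other end $c^-(e)$. Two edges with the same $c^+$ form an \emph{overpass}, and two with the same $c^-$ an \emph{underpass}. If $\PD$ is also reduced then $c^+(e)\ne c^-(e)$, since otherwise one region would occupy two corners of this crossing.

Fix an edge $e_0$ of the unbounded region and a basepoint $x_0$ beside it in that region. Let $T$ be the boundary of a thin tube around $K$, passing through $x_0$, and let $\mu\subset T$ be the meridian through $x_0$. A loop at $x_0$ is \emph{peripheral} if it is homotopic, relative to $x_0$, to a loop in $T$.

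Four ideal cell decompositions are considered in \cite{GMT}. The last three decompose the knot complement with two balls removed, one around a point $P_+$ above $\PD$ and one around a point $P_-$ below it. We refer to \cite[Sec.~2]{SY} and \cite[Sec.~2]{CM} for their construction, and need only the list of their edges.
\begin{itemize}
\item $\calT_{2B}(\PD)$ has two $3$-cells. Its edges are the vertical \emph{crossing arcs}, which join the two strands at a crossing.
\item $\calT_O^\circ(\PD)$ has one octahedron per crossing. Its edges join $P_+$ to an overpass, $P_-$ to an underpass, or $P_+$ to $P_-$ through a region.
\item $\calT_{4T}^\circ(\PD)$ cuts each octahedron into four tetrahedra by adding the crossing arc.
\item $\calT_{5T}^\circ(\PD)$ cuts each octahedron into five tetrahedra by adding two \emph{diagonals}: a loop at $P_+$ around the overpass and a loop at $P_-$ around the underpass.
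\end{itemize}
Each of these edges becomes a loop at $x_0$ once we join $P_\pm$ to $x_0$ vertically, and join ends on the knot to $x_0$ within $T$. Whether the loop is peripheral does not depend on the paths chosen in $T$.

To obtain ideal triangulations of $S^3\setminus K$ itself, one merges the two balls with the cusp at $x_0$. This collapses a few edges, namely those joining $P_\pm$ to the overpass and underpass containing $e_0$, the diagonals around these two passes, and the edges through the two regions adjacent to $e_0$. A decomposition is \emph{non-peripheral} if none of its other edges gives a peripheral loop.

\begin{theorem}[\cite{GMT}]
\label{thm.1}
Let $K$ be a non-torus knot with a prime, reduced, alternating diagram $\PD$. Then $\calT_{2B}(\PD)$, $\calT_O^\circ(\PD)$, $\calT_{4T}^\circ(\PD)$ and $\calT_{5T}^\circ(\PD)$ are non-peripheral, and the gluing equations of the two triangulations have solutions whose holonomy is that of the complete hyperbolic structure.
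\end{theorem}

\subsection{Alternating knots and colorings}
\label{sub.results}

Following \cite{GMT}, we sort the loops into four families. Let $\lambda\subset T$ be the \emph{double} of $\PD$, that is, the blackboard parallel of $K$ through $x_0$. For points $x,x'$ whose projections avoid $\PD$, let $\tau^+(x,x')$ be the path that rises vertically from $x$, travels above the knot, and descends vertically to $x'$. Define $\tau^-(x,x')$ in the same way below the knot.

\begin{definition}
\label{def.arcs}
In (1)--(3), take the upper signs throughout or the lower signs throughout.
\begin{enumerate}
\item A \emph{Wirtinger arc} runs along $\lambda$ from $x_0$ to a point $x$ beside an edge $e$ with $c^\pm(e)\neq c^\pm(e_0)$, and returns by $\tau^\pm(x,x_0)$.
\item A \emph{Wirtinger loop} is $\tau^\pm(x_0,x)\,\tau^\mp(x,x')\,\tau^\pm(x',x_0)$, where $x$ and $x'$ lie in the two regions adjacent to an edge $e$ with $c^\pm(e)\neq c^\pm(e_0)$.
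\item A \emph{Dehn arc} is $\tau^\pm(x_0,x)\,\tau^\mp(x,x_0)$, where $x$ lies in a region not adjacent to $e_0$.
\item A \emph{short arc} runs along $\lambda$ from $x_0$ to a crossing of $\lambda$ with itself, jumps vertically to the other strand, and runs along $\lambda$ to $x_0$ in either direction.
\end{enumerate}
\end{definition}

The conditions involving $e_0$, some of which are implicit in \cite{GMT}, cannot be dropped. The loops that they exclude are homotopic to powers of $\lambda$ or of $\mu$.

\begin{theorem}
\label{thm.arcs}
Let $\PD$ be a prime, reduced, alternating knot diagram. No Wirtinger arc, Wirtinger loop, Dehn arc or short arc commutes with $\mu$ in $\pi_1(S^3\setminus K)$. Since $\pi_1(T)$ is abelian, none of them is peripheral.
\end{theorem}

The proof of non-peripherality in \cite{GMT} starts from Weinbaum's small cancellation theorem \cite{Wn}, and uses the theory of geodesics in $C''(4)$--$T(4)$ presentations to describe all geodesic words for peripheral elements. Sakuma and Yokota \cite{SY} found a shorter proof for the four-term triangulation, valid also for links. They cube the exterior, check Gromov's link condition, and double each edge to a closed local geodesic in a non-positively curved space. Both arguments control the whole universal cover.

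Our point is that a small metabelian quotient of the knot group already sees all four families. Theorem~\ref{thm.arcs} then needs nothing beyond the Dehn presentation and the fact that $H_1(S^2;\BZ)=0$.

We have not found this route in the literature, but its ingredients are known. The statement of Lemma~\ref{lem.sphere} is due to Cavenagh and Wanless \cite{CW} and to Dr\'apal, H\"am\"al\"ainen and Kala \cite{DHK}, who studied latin trades; see also \cite{BM}. We prove it in full, by the maximum principle familiar from the theory of Jacobians of graphs \cite{BN}. The triangulation to which we apply it occurs in \cite{SY} as the link of a vertex. The labels in Proposition~\ref{prop.color} are Dehn and Fox colorings (see \cite{CSW}). That distinct crossings receive distinct labels is the generalized Kauffman--Harary conjecture for knots, proved in \cite{BGMMP} following \cite{MS}. We do not assume any of these results.

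\section{Colorings}
\label{sec.color}

Throughout, $\PD$ is a prime, reduced, alternating knot diagram, viewed in $S^2$. Color its regions in checkerboard fashion, with $x_0$ in a black region. Write $B(e)$ and $W(e)$ for the black and white regions adjacent to an edge $e$, and put
\[
B_0=B(e_0),\qquad W_0=W(e_0),\qquad c_0=c^+(e_0).
\]

\subsection{The Dehn presentation of a knot group}
\label{sub.Dehn}

For a region $R$ let $X_R=\tau^+(x_0,x)\,\tau^-(x,x_0)$, where $x\in R$. For an edge $e$ let
\[
\mu_e=X_{B(e)}X_{W(e)}^{-1}.
\]
This is the meridian around $e$, joined to $x_0$ from above, and we orient $\mu$ so that $\mu=\mu_{e_0}$. Dehn's classical presentation (see \cite[Ch.~V]{LS}) has one generator per region and one relation per crossing, together with a normalization:
\begin{equation}
\label{eq.Dehn}
\pi_1(S^3\setminus K)=\big\langle\, X_R \ \big|\ X_{B_0}=1,\ \ \mu_e\mu_{e'}=1 \text{ for each overpass } \{e,e'\}\,\big\rangle .
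\end{equation}

\subsection{Shaded triangulations}
\label{sub.shaded}

We call the $1$-cells of a triangulation \emph{sides}, to keep them apart from the edges of $\PD$.

\begin{definition}
A \emph{shaded triangulation} is a decomposition of $S^2$ into triangles, some of them shaded, together with a partition of the vertices into three classes, such that
\begin{enumerate}
\item each triangle has one vertex in each class;
\item each side lies in one shaded and one unshaded triangle;
\item no two sides have the same pair of ends.
\end{enumerate}
Its \emph{group} is the abelian group generated by the vertices, with a relation $u+v+w=0$ for each shaded triangle $uvw$.
\end{definition}

\begin{lemma}
\label{lem.sphere}
Distinct vertices in the same class of a shaded triangulation are distinct elements of its group.
\end{lemma}

\begin{proof}
Call the classes $V_1,V_2,V_3$, and suppose that distinct vertices $p,q\in V_1$ are equal in the group. Let $\Gamma$ be the graph formed by the sides that join $V_2$ to $V_3$, directed towards $V_3$. Its faces are the stars $F_v$ of the vertices $v\in V_1$. A $1$-chain on $\Gamma$ is a cycle exactly when its coefficients sum to zero at every vertex.

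For a side $s$ of $\Gamma$, let $s^+$ and $s^-$ be the third vertices of the shaded and unshaded triangles containing $s$. Adjacent triangles display the three classes in opposite cyclic orders, so all shaded triangles display them in the same order. We may therefore orient $S^2$ so that $s^+$ is always on the left of $s$. Then for every $y\colon V_1\to\BZ$,
\[
\partial\Big(\sum_{v} y(v)F_v\Big)=\sum_s\big(y(s^+)-y(s^-)\big)\,s .
\]

Write $p-q$ as an integer combination of the relators. Shaded triangles correspond bijectively to sides $s$ of $\Gamma$, so we may call the coefficients $z_s$. Comparing the terms in $V_1$ gives
\begin{equation}
\label{eq.pq}
\sum_s z_s\,s^+=p-q .
\end{equation}
Comparing the terms in $V_2$ and $V_3$ shows that $\sum_s z_s\,s$ is a cycle. As $H_1(S^2;\BZ)=0$, we have $z_s=y(s^+)-y(s^-)$ for some $y\colon V_1\to\BZ$, and $y$ is not constant, by \eqref{eq.pq}.

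Let $U\subsetneq V_1$ be the set on which $y$ is maximal. Adding the coefficients of the vertices of $U$ in \eqref{eq.pq}, we get
\[
1\ \ge\ \sum_{s\,:\,s^+\in U}\big(y(s^+)-y(s^-)\big)\ \ge\ \#\{s : s^+\in U,\ s^-\notin U\}.
\]
The right side counts the positive coefficients of the non-zero cycle $\partial\big(\sum_{v\in U}F_v\big)$. But every non-zero cycle on $\Gamma$ has at least two positive coefficients. Indeed, since its coefficients sum to zero at every vertex, some side has a negative coefficient, and each end of that side meets a side with a positive coefficient. These two sides are distinct, by (3). This is a contradiction.
\end{proof}

\subsection{The coloring of an alternating diagram}
\label{sub.coloring}

\begin{proposition}
\label{prop.color}
There are a finite abelian group $A$ of odd order and a map $f$ from the regions and crossings of $\PD$ to $A$ such that
\begin{enumerate}
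\item[(a)] $f(B(e))+f(W(e))=f(c^+(e))$ for every edge $e$;
\item[(b)] $f(B_0)=f(W_0)=f(c_0)=0$;
\item[(c)] $f$ is injective on black regions, on white regions, and on crossings.
\end{enumerate}
\end{proposition}

\begin{proof}
Take as vertices the crossings and one point in each region. The three classes are the black regions, the white regions and the crossings. Draw a side from each region to each of its corners, and a side from $B(e)$ to $W(e)$ across each edge $e$. These sides cut $S^2$ into triangles, one for each half-edge of $\PD$. Shade the triangles of the half-edges that pass over; their vertices are $B(e),W(e),c^+(e)$.

The half-edges at a crossing pass alternately over and under, and $\PD$ is \emph{alternating}, so each side lies in one shaded and one unshaded triangle. No two sides join the same region and crossing, because $\PD$ is \emph{reduced}. No two sides join the same two regions, because $\PD$ is \emph{prime}: they would form a circle that crosses $\PD$ twice and separates the two ends of an edge. So this is a shaded triangulation. In its group, put
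\[
f(B)=B-B_0,\qquad f(W)=W-W_0,\qquad f(c)=c_0-c
\]
for black regions $B$, white regions $W$ and crossings $c$, and let $A$ be the subgroup generated by these elements. Then (a) and (b) hold by construction, and (c) is Lemma~\ref{lem.sphere}.

It remains to see that $A$ has odd order. By (a), the labels of the four regions at a crossing sum to zero modulo $2A$. Hence $f(B(e))+f(W(e))$ does not change modulo $2A$ as $e$ moves along the knot, and it vanishes at $e_0$. So all crossings have labels in $2A$, and adjacent regions have congruent labels, which by (b) also lie in $2A$. Thus $A=2A$. Being finitely generated, $A$ is finite of odd order.
\end{proof}

\subsection{Proof of Theorem \ref{thm.arcs}}
\label{sub.proof}

Assign permutations of $A$ to the Dehn generators by
\[
\rho(X_B)(a)=f(B)+a \quad (B \text{ black}),\qquad \rho(X_W)(a)=f(W)-a\quad (W\text{ white}).
\]
By Proposition~\ref{prop.color}(a),
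\begin{equation}
\label{eq.refl}
\rho(\mu_e)(a)=f(c^+(e))-a .
\end{equation}
This is an involution, and it is the same for both edges of an overpass. Also $\rho(X_{B_0})$ is the identity. So the relations in \eqref{eq.Dehn} hold, and $\rho$ is an action of $\pi_1(S^3\setminus K)$ on $A$. The meridian $\mu$ acts by $a\mapsto -a$, whose only fixed point is $0$ because $|A|$ is odd. Therefore \emph{every element that commutes with $\mu$ fixes $0$}.

Reflection in the projection plane preserves the hypotheses on $\PD$ and exchanges the signs in Definition~\ref{def.arcs}. It is thus enough to treat the upper signs.

\medskip
\noindent{\bf Dehn arcs:} These are the loops $X_R$ with $R\ne B_0,W_0$. By Proposition~\ref{prop.color}(b) and (c), $\rho(X_R)(0)=f(R)\neq0$.

\medskip
\noindent{\bf Wirtinger loops:} These are the loops $\mu_e^{\pm1}$ with $c^+(e)\neq c_0$. In the same way, $\rho(\mu_e^{\pm1})(0)=f(c^+(e))\neq0$.

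\medskip
\noindent{\bf Wirtinger arcs and short arcs:} Let $\gamma,\gamma'$ be paths in $\lambda$ from $x_0$ to points $x,x'$ beside edges $e,e'$ with $c^+(e)\ne c^+(e')$, and put
\[
g=\gamma\,\tau^+(x,x_0),\qquad g'=\gamma'\,\tau^+(x',x_0),\qquad
h=gg'^{-1}=\gamma\,\tau^+(x,x')\,\gamma'^{-1}.
\]
A Wirtinger arc is such a loop $h$, with $\gamma'$ constant. So is a short arc, with $x$ and $x'$ on one vertical line. In that case one of $e,e'$ passes over at a crossing where the other passes under, so $c^+(e)\ne c^+(e')$ because no edge has both ends at one crossing.

Sliding the meridian along $\gamma$ and $\gamma'$ gives $g^{-1}\mu g=\mu_e^{\pm1}$ and $g'^{-1}\mu g'=\mu_{e'}^{\pm1}$. If $h$ commuted with $\mu$, these two elements would be equal. Then $f(c^+(e))=f(c^+(e'))$ by \eqref{eq.refl}, contrary to Proposition~\ref{prop.color}(c). \qed

\subsection{Proof of Theorem \ref{thm.1}}

Consider the loops given by the uncollapsed edges listed in Section~\ref{sub.nonper}. Up to orientation, a crossing arc gives a short arc, an edge from $P_\pm$ to the knot gives a Wirtinger arc, an edge from $P_+$ to $P_-$ gives a Dehn arc, and a diagonal gives a Wirtinger loop. By Theorem~\ref{thm.arcs}, all four decompositions are non-peripheral.

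The last assertion follows, as in \cite{GMT}, from two standard facts. First, a non-torus knot with a prime, reduced, alternating diagram is hyperbolic \cite{Me}. Second, if no edge of an ideal triangulation of an orientable cusped hyperbolic $3$-manifold is peripheral, then its gluing equations have a solution whose holonomy is the discrete faithful representation \cite[Sec.~2.8]{Ti}. Explicitly, the four vertices of each lifted tetrahedron are distinct parabolic fixed points in $\partial\BH^3$, and their cross-ratios form the solution. \qed

\begin{remark}
The gluing equations can also be solved without collapsing any edges. Send the lifts of $P_+$ and $P_-$ equivariantly to two generic orbits in $\partial\BH^3$. Every lifted edge again has distinct ends. For crossing arcs this is Theorem~\ref{thm.arcs}, for diagonals it holds because a meridian moves a generic point, and the remaining edges join different orbits.
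\end{remark}

\begin{remark}
For the $5_2$ knot the coloring takes values in $\BZ/7$. Number the regions of its standard diagram so that the successive edges separate $B_i$ from $W_j$ for the following pairs $(i,j)$, grouped into overpasses:
\[
(0,0),(2,3);\quad (1,0),(0,1);\quad (1,2),(0,3);\quad (2,0),(1,3);\quad (0,2),(1,1).
\]
Then $B_0,B_1,B_2$ have labels $0,1,4$, the region $W_j$ has label $j$, and the five crossings have labels $0,1,3,4,2$. Theorem~\ref{thm.arcs} for this diagram can be read off from these twelve residues and their analogues for the mirror image.
\end{remark}

\begin{remark}
The parity argument in Proposition~\ref{prop.color} uses that $K$ has one component, so our proof does not replace that of \cite{SY} for links. Nor does it decide whether an arbitrary word is peripheral, as the peripheral complex of \cite{GMT} does.
\end{remark}

\end{document}
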